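# The sharp time scale for free motion of a tracer particle in a dense Fermi gas, and the kinetic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a tracer particle in a dense two-dimensional ideal Fermi gas evolves freely up to a norm error $C\sqrt{(t+\log\rho)/\sqrt\rho}$, and we prove a matching lower bound. Free motion therefore lasts until $t\sim\rho^{1/2}$. The best previous result required $t\ll\rho^{1/4}(\log\rho)^{-3}$. On the scale $\rho^{1/2}$ we derive a linear Boltzmann equation, under which the tracer comes to rest. The results hold in every dimension $d\ge2$ at coupling $k_F^{1-d/2}$. At coupling $1$ in three dimensions, the free approximation fails.

## 1. Results

On the torus of side $L$ in dimension $d\ge2$, consider one tracer and $N$ spinless fermions:
$$H^{(L)}=H_{\rm free}+\lambda\sum_{j=1}^Nv(x_j-y),\qquad H_{\rm free}=-\Delta_y-\sum_j\Delta_{x_j}.$$
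Here $v\in C_c^\infty(\mathbb R^d)$ is real and nonzero. The initial state is $\varphi\otimes\Omega_0$, where $\|\varphi\|=1$ and $\Omega_0$ is the Fermi sea. We first let $L\to\infty$ at fixed density $\rho=N/L^d=(2\pi)^{-d}|\{|k|<k_F\}|$, and then take $k_F$ large. Except in Theorem 3,
$$\lambda=k_F^{1-d/2}.$$
For $d=2$ this is the model of [1], with $\lambda=1$ and $k_F=\sqrt{4\pi\rho}$. For $E\in\mathbb R$ put
$$D_L(t;E)=\big\|\big(e^{-itH^{(L)}}-e^{-it(H_{\rm free}+\lambda\rho\int v-E)}\big)\varphi\otimes\Omega_0\big\|.$$

### Previous results

- Jeblick, Mitrouskas, Petrat and Pickl [1] proved $\limsup_LD_L\le C_\varepsilon(1+t)^{3/2}\rho^{-1/8+\varepsilon}$ for $d=2$, $\varphi\in H^4$ and a suitable $E$.
- The best bound I know of is due to Mitrouskas and Pickl [2, Theorem 1.2 and Remark 1.4]. For $d=2,3$ it reads $\limsup_LD_L\le C(1+t)(\log k_F)^3k_F^{-1/2}$. They also allow $H^1$ data, singular potentials and several tracers. Here we keep the single tracer and the potentials of [1].
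- For $d=3$ in a fixed box, Hoang and Pickl [3] derived an effective polaron dynamics, covering $\lambda=1$ on times of order $1/k_F$.

### New results

Let $w(q)=(2\pi)^{-d}\int v(x)e^{iq\cdot x}dx$. For momenta $k,l$ we write $q=l-k$ and $\omega=l^2-k^2$. Let $\mathcal P=\{(k,l):|k|<k_F<|l|\}$. Define
$$E_*=\lambda^2\iint_{\mathcal P}\frac{|w(q)|^2}{\omega+q^2}\,dk\,dl,\qquad \nu(dq)=\frac{|S^{d-2}|}{4}\,\frac{|w(q)|^2}{|q|}\,dq,$$
where $|S^0|=2$. With $\delta_q(P)=(P-q)^2-P^2$ and $x_-=\max(-x,0)$, set
$$\Gamma(P)=2\pi\int\delta_q(P)_-\,\nu(dq),\qquad z(P)=\frac{\Gamma(P)}2-i\int\big(\delta_q(P)\log|\delta_q(P)|-q^2\log q^2\big)\nu(dq).$$
Then $\Gamma(P)\le C|P|$ and $|z(P)|\le C\langle P\rangle^2$, where $\langle P\rangle=(1+P^2)^{1/2}$. Since $w$ is analytic and nonzero, $\Gamma(P)>0$ for $P\ne0$.

Whenever $\mu_0$ appears, we assume that the momentum distribution of $\varphi$ converges weakly to a probability measure $\mu_0$ as $L\to\infty$. Then $D=\lim_LD_L$ exists (Section 2).

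**Theorem 1.** Let $\|\varphi\|_{H^3}$ be bounded uniformly in $L$ and $k_F$. For large $k_F$ the following hold.

(a) For all $t\ge0$,
$$\limsup_{L\to\infty}D_L(t;E_*)\le C\sqrt{\frac{\log k_F+t}{k_F}}.$$

(b) For all $t\geq 0$,
$$D(t;E_*)^2=2\int\big(1-\operatorname{Re}e^{-tz(P)/k_F}\big)\mu_0(dP)+O\Big(\frac{\log k_F}{k_F}+\frac t{k_F^{11/10}}\Big).$$

(c) If $\mu_0$ is independent of $k_F$ and not concentrated at $0$, there is $c>0$ such that
$$\inf_{E\in\mathbb R}D(t;E)^2\ge c\min\Big(1,\frac{\log k_F+t}{k_F}\Big)\qquad\text{for }1\le t\le k_F^{21/20}.$$

Thus (a) is optimal, including the logarithm. The energy constant of [1] differs from $E_*$ by $O(k_F^{-1}\log k_F)$, by (4) below with $G=\min(\omega^{-1},\omega^{-2})$. With that constant, (a) holds with the extra term $Ctk_F^{-1}\log k_F$.

Let $\mu_\tau$ be the law of the jump process with initial law $\mu_0$ and generator
$$(\mathcal LF)(p)=2\pi\int\delta_q(p)_-\,\big(F(p-q)-F(p)\big)\nu(dq).$$
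Every jump decreases $|p|$, so the process does not explode.

**Theorem 2.** Let $\mu_0$ be independent of $k_F$, and let $\tau\ge0$. As first $L\to\infty$ and then $k_F\to\infty$, the momentum distribution of the tracer at time $k_F\tau$ converges weakly to $\mu_\tau$. As $\tau\to\infty$, $\mu_\tau$ converges to the point mass at $0$.

This establishes, in the kinetic limit, the slowing down expected in [1, §1.2.3]. The last theorem answers the question in [1, §1.2.2].

**Theorem 3.** Let $d=3$ and $\lambda=1$, and let $\mu_0$ be independent of $k_F$. For every $t_0>0$,
$$\lim_{k_F\to\infty}\int_0^{t_0}\sup_E\big|D(t;E)^2-2\big|\,dt=0.$$

**Method.** We split the interaction into a part that annihilates the Fermi sea, its adjoint, and a small remainder. We then commute the annihilating part through the full dynamics once. This gives a term of size $1/k_F$ with an integrable memory kernel, and energy conservation controls the errors.

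The fibre decomposition [4] and pull-through formulas are standard. The Markov approximation is in the spirit of Davies [5], and Lemma 1 is related to the positive-density bounds of [6]. A linear Boltzmann equation for a particle in a phonon field was derived by Erdős [7], using graph expansions.

## 2. Infinite volume

This section applies to any $\lambda$. Let $\mathcal F$ be the fermionic Fock space over $L^2(\mathbb R^d)$, with vacuum $\Omega$, annihilation operators $c_k$ and number operator $\mathcal N$. Put $a_k=c_k$ and $\bar k=k$ for $|k|>k_F$. Put $a_k=c_k^*$ and $\bar k=-k$ for $|k|<k_F$. Colons denote normal ordering in the $c_k$. With $\epsilon_k=|k^2-k_F^2|$, let
$$T=\int\epsilon_kc_k^*c_k\,dk,\qquad P_f=\int\bar k\,c_k^*c_k\,dk,\qquad V=\lambda\iint w(q){:}a_k^*a_l{:}\,dk\,dl,$$
$$\mathbb H_P=p^2+T+V,\qquad p=P-P_f,\qquad \mathbb A_P(t)=\langle\Omega,e^{-it\mathbb H_P}\Omega\rangle.$$
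Here $P$ is the total momentum and $p$ is the tracer momentum. Let $\mathcal S$ be the set of $(k,l)$ on the same side of the Fermi sphere. Write $V=B+B^*+V_0$, where $B$ is the integral over $\mathcal P$ and $V_0$ is the integral over $\mathcal S$.

For every $R$, the operator $1(|k|\le R)v(x)$ is trace class, because $G(k)v(x)$ has a Schwartz kernel for $G\in C_c^\infty$. So the terms of $V$ involving a momentum $|k|\le R$ form a bounded operator. In particular $B$ is bounded. The remaining terms have relative $T$-bound $O(R^{-2})$. Hence $\mathbb H_P$ is self-adjoint, and finite-particle vectors with compact momentum support form a core.

Identify each lattice mode with the normalized indicator function of its cell. This embeds the finite-volume particle–hole Fock space in $\mathcal F$, and the projections $\pi_L$ onto these subspaces tend strongly to $1$. Subtract the kinetic energy of $\Omega_0$ and $\lambda\rho\int v$ from $H^{(L)}$. At total momentum $P_L$, the result is the operator $\mathbb H^L$ obtained by discretizing the kernels above, restricted to states with as many particles as holes.

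If $P_L\to P$, dominated convergence gives $\mathbb H^L\pi_L\psi\to\mathbb H_P\psi$ on the core. By the Trotter–Kato theorem, $e^{-it\mathbb H^L}\Omega\to e^{-it\mathbb H_P}\Omega$. Bounded continuous functions of the tracer momentum also converge strongly. Since this holds along every sequence $P_L\to P$,
$$D(t;E)^2=2\int\big(1-\operatorname{Re}\,e^{it(P^2-E)}\mathbb A_P(t)\big)\mu_0(dP).\tag{1}$$
Likewise, for $F\in C_b$, the expectation of $F(-i\nabla_y)$ at time $t$ converges to
$$\int\langle e^{-it\mathbb H_P}\Omega,F(p)e^{-it\mathbb H_P}\Omega\rangle\,\mu_0(dP).\tag{2}$$

## 3. A priori estimates

In Sections 3–7, $k_F$ is large and $|P|\le k_F^{1/6}$. Unless stated otherwise, constants do not depend on $k_F$, $P$ or $t$. We use
$$\ell=\log k_F,\qquad\Lambda=k_F^{2/5},\qquad\Lambda_1=k_F^{3/5},\qquad h(q)=\langle q\rangle^{-d-1}.$$
Since $w$ is a Schwartz function, it absorbs any power of $\langle q\rangle$.

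### 3.1 Form bounds

The integral of $h(k-\cdot)$ over any sphere is bounded uniformly. Thus for $G\ge0$,
$$\int_{|l|\ge k_F/4}h(k-l)G(\epsilon_l)\,dl\le\frac C{k_F}\int_0^\infty G,\qquad\lambda^2\int_{\epsilon_k\le k_F}G(\epsilon_k)\,dk\le C\int_0^{k_F}G.\tag{3}$$
On $\mathcal P$ we have $\omega=\epsilon_k+\epsilon_l$, and the set of admissible $k$ for given $q$ has measure at most $Ck_F^{d-1}|q|$. Therefore
$$\lambda^2\iint_{\mathcal P}h(q)^2G(\omega)\le\frac C{k_F}\int_0^{k_F}\omega G(\omega)\,d\omega+Ck_F\sup_{\omega\ge k_F}G(\omega).\tag{4}$$

**Lemma 1.** Suppose $|K(k,l)|\le\lambda b(k)h(k-l)^2$, or the same with $b(l)$. Put
$$[b]^2=k_F^{1-d}\int b(k)^2\,\varpi(|k|-k_F)\,dk,\qquad\varpi(r)=\langle r\rangle^{-d-1}\log(2+1/|r|).$$
Then $\gamma(k,l)=\langle\phi,{:}a_k^*a_l{:}\psi\rangle$ satisfies
$$\iint|K\gamma|\le C[b]\big(\|\phi\|\|T^{1/2}\psi\|+\|T^{1/2}\phi\|\|\psi\|\big)+\frac{C\|b\|_\infty}{k_F}\|T^{1/2}\phi\|\|T^{1/2}\psi\|.$$
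Also $|\langle\phi,B^*\psi\rangle|\le C\|T^{1/2}\phi\|\|\psi\|$.

*Proof.* A fermionic field smeared with $f$ has norm at most $\|f\|_2$. Hence $\int|\gamma|^2dk$ is at most $\|\phi\|^2\|c_l\psi\|^2$ if $|l|>k_F$, and at most $\|c_l\phi\|^2\|\psi\|^2$ if $|l|<k_F$. The analogous bounds hold in the other variable. So
$$\iint(\epsilon_k+\epsilon_l)|\gamma|^2\le2\|\phi\|^2\|T^{1/2}\psi\|^2+2\|T^{1/2}\phi\|^2\|\psi\|^2.$$

On $\mathcal S\cap\{\epsilon_k,\epsilon_l>k_F\}$, we have $|\gamma|\le\|c_k\phi\|\|c_l\psi\|+\|c_l\phi\|\|c_k\psi\|$. Schur's test gives the last term of the claim.

Everywhere else, $||k|-k_F|\le1+|k-l|$. By (3),
$$\int\frac{h(k-l)}{\epsilon_k+\epsilon_l}\,dl\le\frac C{k_F}\log\Big(2+\frac{k_F}{\epsilon_k}\Big).$$
Since $\epsilon_k\ge k_F||k|-k_F|$, the integral of $|K|^2/(\epsilon_k+\epsilon_l)$ over this region is at most $C[b]^2$. Now apply Cauchy–Schwarz. For $B^*$, both annihilators act on $\phi$, and $[1]\le C$. ∎

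In particular $\pm V\le T/2+C$. Polar coordinates give
$$[1_{\epsilon_k\le E}]^2\le\frac{CE\ell}{k_F}\quad(1\le E\le k_F),\qquad\big[(\Lambda+|k\cdot q|)^{-1}\big]^2\le\frac C{\Lambda k_F|q|}\quad(q\ne0\text{ fixed}).\tag{5}$$

Let $J_l=[a_l,V]=\lambda\int w(l'-l)a_{l'}\,dl'$. Then $\|\partial_l^\alpha J_l\|\le C_\alpha\lambda$. From
$$\|c(f)\psi\|\le\|f1_{\epsilon\le1}\|\|\psi\|+\|f\epsilon^{-1/2}1_{\epsilon>1}\|\|T^{1/2}\psi\|$$
and (3) we also get
$$|\langle\phi,J_l\psi\rangle|\le C\lambda(\ell/k_F)^{1/2}\|(T+1)^{1/2}\phi\|\|(T+1)^{1/2}\psi\|.\tag{6}$$

### 3.2 Two cutoffs

Let $e_0$ be smooth and nondecreasing, with $e_0(s)=s$ on $[0,1]$ and $e_0$ constant on $[2,\infty)$. Set $e(p)=\Lambda^2e_0(p^2/\Lambda^2)$. For any $P'$, put
$$H_{P'}=e(P'-P_f)+T+V,\qquad\|\psi\|_{P'}^2=\langle\psi,(1+e(P'-P_f)+T)\psi\rangle.$$
Write $H=H_P$ and
$$\Delta_q=H_{P-q}-H=e(p-q)-e(p),\qquad \|X\|_{\rm f}=\sup_{\phi,\psi}\frac{|\langle\phi,X\psi\rangle|}{\|\phi\|_P\|\psi\|_P}.$$
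By Lemma 1 there is $C_0$ such that $\langle\psi,(H_{P'}+C_0)\psi\rangle\asymp\|\psi\|_{P'}^2$, uniformly in $P'$. So $e^{-iuH_{P'}}$ is uniformly bounded for $\|\cdot\|_{P'}$.

We have $|\nabla e|\le Ce^{1/2}\le C\Lambda$, and the higher derivatives of $e$ are uniformly bounded. Taylor's and Duhamel's formulas give
$$|\Delta_q|\le C\langle q\rangle^2(1+e(p))^{1/2},\qquad\|\psi\|_{P'-q}\le C\langle q\rangle\|\psi\|_{P'},\qquad\|\partial_{P'}^\alpha e^{-iuH_{P'}}\|\le C_\alpha(1+\Lambda|u|)^{|\alpha|}.\tag{7}$$

Choose $f\in C_c^\infty(-\frac14,\frac14)$ with $0\le f\le1$ and $f=1$ on $[-\frac18,\frac18]$. Put
$$\Omega_t=e^{-itH}\Omega,\qquad\Psi_t=f(H/\Lambda)\Omega_t=\int g(s)\Omega_{t+s}\,ds,\qquad A(t)=\langle\Omega,\Psi_t\rangle.$$
Here $|g(s)|\le C_n\Lambda\langle\Lambda s\rangle^{-n}$ for every $n$. Energy conservation gives $\|\Omega_t\|_P+\|\Psi_t\|_P\le C\langle P\rangle$.

**Lemma 2.** For $|t|\le k_F^2$,
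$$0\le1-A(0)\le\frac{C\ell}{k_F},\qquad|\mathbb A_P(t)-A(t)|\le1-A(0)+\frac C{k_F^2},\qquad\|e^{-it\mathbb H_P}\Omega-\Psi_t\|^2\le\frac{C\ell}{k_F}.$$

*Proof.* *The energy cutoff.* Let $\xi=(T+1)^{-1}V\Omega$ and $E_1=\langle V\Omega,\xi\rangle$. By (4), $\|\langle P_f\rangle^2\xi\|^2\le C\ell/k_F$ and $0\le E_1\le C$. Since $B\xi=E_1\Omega$,
$$(H-P^2+E_1)(\Omega-\xi)=\big(1-E_1+P^2-e(p)-V_0-B^*\big)\xi.$$
The vector $\xi$ contains one pair, so $\|V_0\xi\|\le C\|\xi\|$. By Lemma 1, the scalar product of the right side with any $\phi$ is at most $C\langle P\rangle(\ell/k_F)^{1/2}\|\phi\|_P$.

As $P^2\ll\Lambda$, we have $H-P^2+E_1\ge c(H+C_0)$ on the spectral subspace $H>\Lambda/8$. Hence
$$\|1(H>\Lambda/8)\Omega\|\le\|\xi\|+C\Lambda^{-1/2}\langle P\rangle(\ell/k_F)^{1/2}\le C(\ell/k_F)^{1/2}.\tag{8}$$

*The momentum cutoff.* Let $\Pi=1(H\le\Lambda)$ and $\mathbf 1_R=1(|p|>R)$. Let $N(R)$ be the supremum of $\|\mathbf 1_R\psi\|_P$ over unit vectors $\psi\in\operatorname{Ran}\Pi$. Then $N(R)\le C\Lambda^{1/2}$.

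For $R\ge R_0:=\Lambda^{3/4}$, vectors in the range of $\mathbf 1_{R/2}$ satisfy $\|\phi\|\le CR_0^{-1}\|\phi\|_P$. We have
$$\begin{aligned}\langle\mathbf 1_R\psi,(H+C_0)\mathbf 1_R\psi\rangle={}&\langle\mathbf 1_R\psi,\mathbf 1_R(H+C_0)\psi\rangle-\langle\mathbf 1_R\psi,V(\mathbf 1_{R/2}-\mathbf 1_R)\psi\rangle\\&-\langle\mathbf 1_R\psi,V(1-\mathbf 1_{R/2})\psi\rangle.\end{aligned}$$
The first term on the right is at most $C\Lambda R_0^{-2}N(R)^2$ and can be absorbed. By Lemma 1, the second is at most $CR_0^{-1}N(R)N(R/2)$. Only $|q|\ge R/2$ contributes to the third, so it is at most $CR^{-50}\Lambda^{1/2}N(R)$. Thus
$$N(R)\le CR_0^{-1}N(R/2)+CR^{-50}\Lambda^{1/2}.$$
Iteration gives $N(R)\le C\Lambda^{1/2}(R_0/R)^{50}$. Summing over dyadic $R\ge\Lambda$ gives $\|(p^2-e(p))\Pi\|\le Ck_F^{-4}$. By Duhamel's formula and its adjoint,
$$e^{-it\mathbb H_P}=e^{-itH}\Pi+\Pi^\perp e^{-it\mathbb H_P}\Pi^\perp+O(k_F^{-2}).$$
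Together with $0\le f(H/\Lambda)\le\Pi$ and (8), this proves all three claims. ∎

## 4. Three auxiliary estimates

The anticommutation relations give
$$c_kH=(H_{P-\bar k}+\epsilon_k)c_k+I_k,\tag{9}$$
where $I_k=J_k$ outside the Fermi ball and $I_k=-J_k^*$ inside. On $\mathcal P\cup\mathcal S$ they give
$${:}a_k^*a_l{:}\,H=(H_{P-q}+\omega)\,{:}a_k^*a_l{:}+\lambda\overline{w(q)}1_{\mathcal P}+{:}a_k^*J_l{:}-{:}J_k^*a_l{:}\,.\tag{10}$$
These identities are read weakly, for almost every $k,l$.

Because $B$ is bounded, all iterated commutators of $\mathcal N$ with $H_{P'}$ are bounded, uniformly in $P'$. So $e^{-itH_{P'}}$, $e^{-\beta H_{P'}}$ and $e^{\beta H}f(H/\Lambda)$ preserve the domain of each $\mathcal N^j$. Their usual norm bounds acquire only polynomial factors in $t,\beta$, with constants depending on $k_F$. We use this only to justify the manipulations below.

Let $X=c_k$, or $X=c_kc_l$ with $(k,l)\in\mathcal P$. Write (9) or (10) as $XH=H'X+[X,V]$. Since $X\Omega=0$,
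$$X\Omega_t=-i\int_0^te^{-iuH'}[X,V]\Omega_{t-u}\,du.\tag{11}$$
Averaging with $g$ gives, for $t\ge0$,
$$X\Psi_t=-i\int_{\mathbb R}e^{-iuH'}[X,V]\Theta_u\,du,\qquad\Theta_u=1_{[0,t]}(u)\Psi_{t-u}+\Xi_{u-t},\tag{12}$$
where $\Xi_s=\operatorname{sgn}(s)\int_{s'/s>1}g(s')\Omega_{s'-s}\,ds'$.

Define
$$Q_0(\psi)=\lambda\int_{\epsilon_k\le\Lambda_1}\|c_k\psi\|\,dk,\qquad Q_1(\psi)=\lambda\int_{\epsilon_k\le\Lambda_1}\|c_k\psi\|_{P-\bar k}\,dk.$$

**Lemma 3.** For $|t|\le k_F^2$ and all $s,n$,
$$Q_1(\Psi_t)\le C(\ell\Lambda_1)^{1/2}\langle P\rangle,\qquad\|\Xi_s\|_P+\ell^{-1/2}Q_0(\Xi_s)\le C_n\langle P\rangle\langle\Lambda s\rangle^{-n}.$$

*Proof.* By (11), $\|c_k\Omega_t\|\le C\lambda|t|$. Use this for $\epsilon_k\le k_F^{-3}$. Elsewhere use Cauchy–Schwarz with weight $\epsilon_k$. By (3),
$$Q_0(\Omega_t)\le C\ell^{1/2}\langle P\rangle+Ck_F^{-3}|t|\qquad\text{for all }t.$$
The second claim now follows from the decay of $g$.

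For $\Psi=\Psi_t$, (9) gives
$$\|c_k\Psi\|_{P-\bar k}^2\le C\operatorname{Re}\langle c_k\Psi,\,c_k(H+C_0)\Psi-I_k\Psi\rangle.\tag{13}$$
Let $T_1$ be the part of $T$ with $\epsilon_k\le\Lambda_1$, and put $M^2=\int_{\epsilon_k\le\Lambda_1}\epsilon_k\|c_k\Psi\|_{P-\bar k}^2dk$. This is finite because $\Psi$ is in the domain of $T$. Integrating (13) and using (3), we get
$$M^2\le C\|T_1\Psi\|\|(H+C_0)\Psi\|+C\Lambda_1\langle P\rangle.$$
Moreover $\|T_1\Psi\|^2\le M^2+C\Lambda_1\langle P\rangle^2$ and $\|(H+C_0)\Psi\|^2\le C\Lambda\langle P\rangle^2$. Hence $M^2\le C\Lambda_1\langle P\rangle^2$. The region $\epsilon_k>k_F^{-3}$ contributes at most $C\ell^{1/2}M$ to $Q_1$.

Both $\Psi$ and $(H+C_0)\Psi$ are time averages of $\Omega_{t+s}$, so $\|c_k\Psi\|+\Lambda^{-1}\|c_k(H+C_0)\Psi\|\le C\lambda\langle t\rangle$. By (13), $\|c_k\Psi\|_{P-\bar k}\le C\lambda\Lambda^{1/2}\langle t\rangle$. The region $\epsilon_k\le k_F^{-3}$ therefore contributes $O(1)$. ∎

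From now on, $U=|u|+1/\Lambda$ and $\vartheta=\Lambda/k_F$.

**Lemma 4.** Let $j\in\{0,1\}$ and $|u|\le2k_F^2$. Let $\eta,\phi$ be smooth on $[0,4\Lambda]$, with $\eta=0$ near $4\Lambda$. Assume $|\eta^{(n)}|\le C\Lambda^{-n}$ for $0\le n\le9$, and $|\phi^{(n)}|\le M(\vartheta U)^n$ for $1\le n\le9$. Then
$$\Big|\int x^j\eta\,e^{-iux}dx\Big|\le\frac C{U^{j+1}},\qquad\Big|\int x^j\eta\,(\phi-\phi(0))e^{-iux}dx\Big|\le\frac{CM\vartheta}{U^{j+1}}.$$

*Proof.* For $|u|\le1/\Lambda$, take absolute values. Otherwise, the first bound follows from $j+1$ integrations by parts.

For the second, let $\psi=x^j\eta\,(\phi-\phi(0))$. Then $\psi^{(n)}(0)=0$ for $n\le j$, and
$$|\psi^{(n)}(0)|\le CM\vartheta U^{n-j},\qquad|\psi^{(9)}|\le CM\vartheta U\Lambda^j(\vartheta U+1/\Lambda)^8.$$
Integrate by parts nine times. The boundary terms have the required size. The remainder is at most $CM\vartheta\Lambda^{j+1}(\vartheta^8+(\Lambda U)^{-8})$. This suffices because $(\Lambda U)^2\vartheta^8\le C$. ∎

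We will use the case $j=0$ in the following form. Let $l$ range over one side of the Fermi sphere, with $\epsilon_l-E_0\in[0,4\Lambda]$ and $0\le E_0\le\Lambda_1$. Suppose
$$|\phi(l)|\le Mh(k-l),\qquad|\partial^\alpha\phi(l)|\le M'h(k-l)(1+\Lambda|u|)^{|\alpha|}\quad(|\alpha|\le9).$$
Apply Lemma 4 along each ray, noting that $\partial_{\epsilon_l}^nl=O(k_F^{-n})$ for $n\ge1$. Integrating over directions gives
$$\Big|\int\eta(\epsilon_l-E_0)e^{-iu\epsilon_l}\phi(l)\,dl\Big|\le\frac{C(M+\vartheta M')}{k_FU}.\tag{14}$$
When we use (12) with $t\le k_F^2$, the range $|u|>2k_F^2$ contributes less than any power of $1/k_F$, by Lemma 3. We omit it.

The last lemma says that the tracer is nearly free over short times in every state of bounded energy.

**Lemma 5.** For $u\ge0$,
$$\|e^{-iuH_{P-q}}e^{iuH}-e^{-iu\Delta_q}\|_{\rm f}\le C\langle q\rangle^4\big(uk_F^{-1/8}+u^2\ell^{1/2}k_F^{-1/4}\big).$$

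*Proof.* Let $E=k_F^{1/4}$ and $G(p)=\Delta_q1(e(p)\le E)$. By (7),
$$\|G\|_\infty\le C\langle q\rangle^2E^{1/2},\qquad\|\Delta_q-G(p)\|_{\rm f}\le C\langle q\rangle^2E^{-1/2}.$$
Let $p'=P-\int_{\epsilon_k\le E}\bar k\,c_k^*c_k\,dk$. The multiplication operator $G(p)-G(p')$ vanishes where $T\le E$. So its form norm is at most $2\|G\|_\infty/E$.

The operator $G(p')$ commutes with all of $H$ except the part of $V$ with $\min(\epsilon_k,\epsilon_l)\le E$. By Lemma 1 and (5), $\|[H,G(p')]\|_{\rm f}\le C\|G\|_\infty(E\ell/k_F)^{1/2}$. Therefore
$$\|e^{-isH}\Delta_qe^{isH}-\Delta_q\|_{\rm f}\le C\langle q\rangle^2\big(k_F^{-1/8}+s\ell^{1/2}k_F^{-1/4}\big).$$
With $W(s)=e^{-isH_{P-q}}e^{isH}$, we have
$$W(u)-e^{-iu\Delta_q}=-i\int_0^uW(s)\big(e^{-isH}\Delta_qe^{isH}-\Delta_q\big)e^{-i(u-s)\Delta_q}\,ds.$$
By (7), $\|W(s)^*\phi\|_P\le C\langle q\rangle^2\|\phi\|_P$, and the claim follows. ∎

## 5. The main estimate

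Choose an even $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Put
$$\chi(\omega)=(1-\zeta(\omega/\Lambda))1_{\omega>0},\qquad m(k,l)=\chi(\omega)+\zeta(\omega/\Lambda)1_{\mathcal P}.$$
Then $m=1$ on $\mathcal P$, $m$ is supported in $\mathcal P\cup\mathcal S$, and
$$m(k,l)+m(l,k)+\zeta(\omega/\Lambda)1_{\mathcal S}=1.\tag{15}$$

Let either $\Phi_q=\Omega$, or $\Phi_q=(F(p-q)-F(p))\Psi_t$ for a fixed real $F\in C_c^\infty$. In both cases $\|\partial_q^\alpha\Phi_q\|\le C_\alpha$ and $\|\Phi_q\|_P\le C\langle P\rangle$. Define
$$\mathcal R(t)=\lambda\iint w(q)m(k,l)\langle\Phi_q,{:}a_k^*a_l{:}\Psi_t\rangle\,dk\,dl.$$
The integral converges absolutely, since the vectors lie in the domain of $\mathcal N$, uniformly in $q$. Define also
$$\kappa_j(q)=\lambda^2|w(q)|^2\int1_{\mathcal P}(k,k+q)\frac{\chi(\omega)}{\omega^j}\,dk,$$
$$Z(u)=\int_0^\infty\omega\zeta(\omega/\Lambda)e^{-iu\omega}d\omega,\qquad Y_t(x)=i\int_0^tZ(u)e^{-iux}du.$$
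The functions $\kappa_j$ are real and even. Since $|Z(u)|\le CU^{-2}$,
$$|Y_t-Y_\infty|\le\frac C{t+1/\Lambda},\qquad Y_\infty(x)=\int_0^\infty\frac{\omega\zeta(\omega/\Lambda)}{\omega+x-i0}\,d\omega,\qquad\operatorname{Im}Y_\infty(x)=\pi x_-\zeta(x/\Lambda).\tag{16}$$

**Proposition 6.** For $0\le t\le k_F^2$,
$$\mathcal R(t)=-\int\langle\Phi_q,(\kappa_1-\kappa_2\Delta_q)\Psi_t\rangle\,dq-\frac1{k_F}\int\langle\Phi_q,Y_t(\Delta_q)\Psi_t\rangle\,\nu(dq)+O(\mathcal E(t)),$$
where
$$\mathcal E(t)=\langle P\rangle^2\Big(k_F^{-11/10}+\frac{\Lambda}{k_F(1+\Lambda t)^2}\Big).$$

*Proof.* We treat the two summands of $m$ separately.

**Step 1: high frequencies.** For $\beta\ge0$ put
$$\chi_\beta(\omega)=\chi(\omega)e^{-\beta\omega},\qquad\Phi_q^\beta=e^{-\beta H_{P-q}}\Phi_q,\qquad\Psi^\beta=e^{\beta H}\Psi_t.$$
The energy cutoff gives $\|\Phi_q^\beta\|_P\|\Psi^\beta\|_P\le C\langle q\rangle^2\langle P\rangle^2e^{\beta\Lambda/2}$. Since $\chi_\beta\le e^{-\beta\Lambda}$, the expression
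$$\lambda\iint w\chi_\beta\langle\Phi_q^\beta,{:}a_k^*a_l{:}\Psi^\beta\rangle$$
tends to zero as $\beta\to\infty$. Its derivative is given by (10). So its value at $\beta=0$ is
$$-\lambda\int_0^\infty d\beta\iint w\chi_\beta\big\langle\Phi_q^\beta,\big(\lambda\overline{w}\,1_{\mathcal P}+{:}a_k^*J_l{:}-{:}J_k^*a_l{:}\big)\Psi^\beta\big\rangle.\tag{17}$$

For the first term we use
$$\partial_\beta^2\langle\Phi_q^\beta,\Psi^\beta\rangle=\langle\Phi_q^\beta,(\Delta_q^2+[V,\Delta_q])\Psi^\beta\rangle.$$
Write $e(p)={\rm const}+\int e^{ix\cdot p}\hat e(x)\,dx$. By scaling, $\int|x|^2|\hat e|\le C$. Lemma 1 gives $\|[V,e^{ix\cdot p}]\|_{\rm f}\le C|x|$, so $\|[V,\Delta_q]\|_{\rm f}\le C|q|$. By (7), $\|\Delta_q^2\|_{\rm f}\le C\langle q\rangle^4$. Hence
$$\langle\Phi_q^\beta,\Psi^\beta\rangle=\langle\Phi_q,(1-\beta\Delta_q)\Psi_t\rangle+O\big(\langle q\rangle^6\langle P\rangle^2\beta^2e^{\beta\Lambda/2}\big).$$
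Integrating in $\beta$ produces the terms with $\kappa_1,\kappa_2$. By (4) with $G=\chi\omega^{-3}$, the error is $O(\langle P\rangle^2/(k_F\Lambda))$.

The other two terms of (17) nearly cancel. Fix $q$, integrate over $k$, and insert the definition of $J$. After renaming variables they become $\iint K(k,k'){:}a_k^*a_{k'}{:}\,dk\,dk'$, where
$$K(k,k')=\lambda w(q')\big[\chi_\beta(2k\cdot q+q^2)-\chi_\beta(2k\cdot q+q^2+2q\cdot q')\big],\qquad q'=k'-k-q.$$
We have $e^{\beta\Lambda/2}|\chi_\beta'(x)|\le Cx^{-1}e^{-\beta\Lambda/4}1_{x\ge\Lambda}$. If $x\ge\Lambda$ lies between the two arguments, then $\Lambda+|k\cdot q|\le Cx\langle q\rangle^2\langle q'\rangle$. Thus
$$e^{\beta\Lambda/2}|K(k,k')|\le C\langle q\rangle^Ce^{-\beta\Lambda/4}\,\frac{\lambda h(k-k')^2}{\Lambda+|k\cdot q|}.$$
Apply Lemma 1 and (5) at fixed $q,\beta$, and then integrate. These terms contribute at most
$$C\langle P\rangle^2\Lambda^{-1}(\Lambda k_F)^{-1/2}=C\langle P\rangle^2k_F^{-11/10}.$$

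**Step 2: low frequencies, error terms.** By (10) and (12), the second summand of $m$ contributes
$$-i\lambda\int du\iint_{\mathcal P}w\,\zeta(\omega/\Lambda)e^{-iu\omega}\big\langle\Phi_q,e^{-iuH_{P-q}}\big(\lambda\overline w-J_lc_k-J_k^*c_l\big)\Theta_u\big\rangle.\tag{18}$$
In the term with $J_lc_k$, fix $k$ and apply (14) to the $l$-integral. For the part $\Psi_{t-u}$ of $\Theta_u$, (6) and (7) allow us to take
$$M=C\lambda(\ell/k_F)^{1/2}\langle P\rangle\|c_k\Psi_{t-u}\|_{P-\bar k},\qquad M'=C\lambda\|c_k\Psi_{t-u}\|.$$
Note that $\vartheta M'\le CM$. For the part $\Xi_{u-t}$ take $M=M'=C\lambda\|c_k\Xi_{u-t}\|$. Since $\lambda\le1$, Lemma 3 bounds the total by
$$\begin{aligned}&\frac C{k_F}\int_0^t\frac{(\ell/k_F)^{1/2}\langle P\rangle Q_1(\Psi_{t-u})}U\,du+\frac C{k_F}\int\frac{Q_0(\Xi_{u-t})}U\,du\\&\qquad\le C\langle P\rangle^2\Big(\ell^2k_F^{-6/5}+\frac{\ell^{1/2}}{k_F(1+\Lambda t)}\Big)\le C\mathcal E(t).\end{aligned}$$
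The term with $J_k^*c_l$ is the same with $k$ and $l$ exchanged.

**Step 3: low frequencies, main term.** Use the coordinates
$$k=(k_F^2-\theta\omega)^{1/2}\hat k,\qquad l=(k_F^2+(1-\theta)\omega)^{1/2}\hat l,\qquad0<\theta<1,\quad \hat k,\hat l\in S^{d-1}.\tag{19}$$
Then $dk\,dl=\frac14(|k||l|)^{d-2}\omega\,d\omega\,d\theta\,d\hat k\,d\hat l$. At $\omega=0$ the momentum transfer is $q_0=k_F(\hat l-\hat k)$. For bounded $G$,
$$\frac{\lambda^2k_F^{2d-4}}4\iint(|w|^2G)(q_0)\,d\hat k\,d\hat l=\frac1{k_F}\int_{|q|<2k_F}G(q)\Big(1-\frac{q^2}{4k_F^2}\Big)^{\frac{d-3}2}\nu(dq).\tag{20}$$
This follows by evaluating $\int\delta(k^2-k_F^2)\delta(2k\cdot q+q^2)\,dk$. The right side equals $k_F^{-1}\int G\,d\nu+O(k_F^{-3}\|G\|_\infty)$.

Apply Lemma 4 with $j=1$ to
$$\phi(\omega)=(|k||l|/k_F^2)^{d-2}|w(q)|^2\langle\Phi_q,e^{-iuH_{P-q}}\Theta_u\rangle.$$
By (7) we may take $M=Ch(q_0)$. Replacing $\phi$ by $\phi(0)$ in (18) costs at most $Ck_F^{-1}\vartheta\int U^{-2}du\le Ck_F^{-6/5}$. The main term becomes
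$$-\frac i{k_F}\int\nu(dq)\int Z(u)\langle\Phi_q,e^{-iuH_{P-q}}\Theta_u\rangle\,du.$$

The part $\Xi_{u-t}$ contributes at most $C\langle P\rangle\Lambda k_F^{-1}(1+\Lambda t)^{-2}$. In the other part, write $\Psi_{t-u}=e^{iuH}\Psi_t$ and apply Lemma 5. This gives the term with $Y_t$. The error is at most
$$\frac{C\langle P\rangle^2}{k_F}\int_0^\infty U^{-2}\min\big(1,\,uk_F^{-1/8}+u^2\ell^{1/2}k_F^{-1/4}\big)du\le C\langle P\rangle^2\ell k_F^{-9/8},$$
as one sees by splitting at $u=k_F^{1/8}$. ∎

## 6. Proof of Theorem 1

Take $\Phi_q=\Omega$. Since $m=1$ on $\mathcal P$, we have $i\dot A=P^2A+\mathcal R$. Proposition 6 gives $i\dot A=(P^2-\Sigma_t)A+O(\mathcal E)$, where
$$\Sigma_t=\int\big(\kappa_1-\kappa_2\delta_q(P)\big)dq+\frac1{k_F}\int Y_t(\delta_q(P))\,\nu(dq).$$
Here we replaced $e(P-q)-e(P)$ by $\delta_q(P)$. They agree for $|q|\le\Lambda/2$, and larger $q$ contribute less than any power of $1/k_F$.

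**Evaluation of $\Sigma_\infty$.** Split $E_*$ using $1=\chi(\omega)+\zeta(\omega/\Lambda)$. In the first part, expand $(\omega+q^2)^{-1}=\omega^{-1}-q^2\omega^{-2}+O(|q|^4\omega^{-3})$ and use (4). In the second, use (19) and (20). Replacing $(|k||l|/k_F^2)^{d-2}$ by $1$, and $q$ by $q_0$ in $|w(q)|^2\omega/(\omega+q^2)$, changes the integrand by at most $Ch(q_0)(\omega+\omega^{1/2})/k_F$. Hence
$$E_*=\int(\kappa_1-\kappa_2q^2)\,dq+\frac1{k_F}\int Y_\infty(q^2)\,\nu(dq)+O(k_F^{-6/5}).$$

In (16), write $\omega/(\omega+x-i0)=1-x\,\partial_\omega\log(\omega+x-i0)$ and integrate by parts. This gives
$$Y_\infty(x)=c_1\Lambda-x(\log\Lambda+c_2)+x\log|x|+i\pi x_-+O(x^2/\Lambda),$$
with $c_1,c_2$ depending only on $\zeta$. For $|x|>\Lambda/2$ the formula follows instead from $|Y_\infty|\le C\Lambda$. Terms linear in $q\cdot P$ integrate to zero, because $\kappa_2$ and $\nu$ are even. Therefore
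$$i(\Sigma_\infty-E_*)=-z(P)/k_F+O(\langle P\rangle^2k_F^{-6/5}).$$

**Parts (a) and (b).** The function $\tilde A(t)=e^{it(P^2-E_*)}A(t)$ satisfies
$$\tilde A'(t)=\frac{y(t)-z(P)}{k_F}\tilde A(t)+O(\mathcal E(t)),\qquad y(t)=\int\nu(dq)\int_t^\infty Z(u)e^{-iu\delta_q(P)}du.\tag{21}$$
We have $|y(t)|\le C/(t+1/\Lambda)$, $|\tilde A|\le1$ and $\operatorname{Re}z\ge0$. Variation of constants and Lemma 2 give
$$\big|e^{it(P^2-E_*)}\mathbb A_P(t)-e^{-tz(P)/k_F}\big|\le C\langle P\rangle^2\Big(\frac\ell{k_F}+\frac t{k_F^{11/10}}\Big)\tag{22}$$
for $t\le k_F^2$. For larger $t$ the bound is trivial.

The $H^3$ bound gives $\mu_0(|P|>k_F^{1/6})\le C/k_F$. So (1) and (22) prove (b). The momentum distributions of $\varphi$ are tight, so (a) follows from (b) along subsequences in $L$, using $|1-e^{-tz/k_F}|\le C\langle P\rangle^2t/k_F$.

**Part (c).** Choose a compact set $K\not\ni0$ with $\mu_0(K)>0$. Constants may now depend on $K$. By (1), it suffices to bound $1-|\mathbb A_P(t)|$ from below for $P\in K$. For $\ell^2\le t\le k_F^{21/20}$, the required bound follows from (22) and $\inf_K\Gamma>0$.

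Now let $1\le t\le\ell^2$. Three integrations by parts give $Z(u)=-u^{-2}+O(\Lambda^{-1}u^{-3})$. Using $|e^{-ix}-1|\le2|x|^{1/2}$, we obtain
$$y(s)=-\nu(\mathbb R^d)s^{-1}+O(\Lambda^{-1}s^{-2}+s^{-1/2})\qquad(1/\Lambda\le s\le1).$$
On $[0,1]$ we have $\tilde A=1+O(\ell/k_F)$. So (21) gives
$$\tilde A(1)=A(0)-\nu(\mathbb R^d)\frac{\log\Lambda}{k_F}+O(1/k_F).$$
It also gives $|\tilde A(t)|\le|\tilde A(1)|+C(1+\log t)/k_F$. By the second inequality of Lemma 2,
$$|\mathbb A_P(t)|\le1-\frac{\nu(\mathbb R^d)\log\Lambda-C\log\ell}{k_F}\le1-\frac{c\ell}{k_F}.$$
Finally, (22) gives $t/k_F\le C(1-|\mathbb A_P(t)|)+C\ell/k_F$ in this range. Combining the two bounds yields $1-|\mathbb A_P(t)|\ge c'(\ell+t)/k_F$. ∎

## 7. Proof of Theorem 2

By (2) and dominated convergence, we may fix $P$. Constants may now depend on $P$. Let $F\in C_c^\infty$ be real and take $\Phi_q=(F(p-q)-F(p))\Psi_t$. We have $[{:}a_k^*a_l{:},F(p)]=(F(p-q)-F(p)){:}a_k^*a_l{:}$. So (15) gives
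$$\frac d{dt}\langle\Psi_t,F(p)\Psi_t\rangle=-2\operatorname{Im}\mathcal R(t)+i\mathcal R_0(t),\tag{23}$$
where
$$\mathcal R_0(t)=\lambda\iint_{\mathcal S}\tilde w\,\zeta(\omega/\Lambda)\big\langle c_k\Psi_t,\big(F(p-\bar l)-F(p-\bar k)\big)c_l\Psi_t\big\rangle\,dk\,dl.$$
Here $\tilde w=w(q)$ outside the Fermi ball and $\tilde w=-w(-q)$ inside.

**The remainder $\mathcal R_0$.** First consider $\epsilon_k>\Lambda_1$, which forces $\epsilon_l>\Lambda_1/2$. By (3), $\int|w(q)|\zeta(\omega/\Lambda)\,dl\le C\Lambda/k_F$ for $|k|\ge k_F/2$. For $|k|<k_F/2$ this integral is bounded and $\epsilon_k\ge k_F^2/2$. By Schur's test, this region contributes at most
$$C\Big(\frac\Lambda{k_F\Lambda_1}+\frac1{k_F^2}\Big)\|T^{1/2}\Psi_t\|^2\le Ck_F^{-6/5}.$$

For $\epsilon_k\le\Lambda_1$, insert (12) for $c_l\Psi_t$. Apply (14), with $E_0=\max(\epsilon_k-2\Lambda,0)$, to
$$\phi(l)=\tilde w\,\big\langle c_k\Psi_t,\big(F(p-\bar l)-F(p-\bar k)\big)e^{-iuH_{P-\bar l}}I_l\Theta_u\big\rangle.$$
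By (6) and (7),
$$M+\vartheta M'\le C\lambda(\ell/k_F)^{1/2}\|c_k\Psi_t\|_{P-\bar k}\|\Theta_u\|_P.$$
By Lemma 3, this region contributes at most
$$\frac C{k_F}(\ell/k_F)^{1/2}Q_1(\Psi_t)\int\frac{\|\Theta_u\|_P}U\,du\le C\ell^2k_F^{-6/5}.$$

**The limiting equation.** In Proposition 6, the terms with $\kappa_1,\kappa_2$ are expectations of real functions of $p$. They drop out of (23). By (16), the right side of (23) equals $k_F^{-1}$ times the expectation of
$$2\pi\int(\Delta_q)_-\,\zeta(\Delta_q/\Lambda)\big(F(p-q)-F(p)\big)\nu(dq),$$
up to an error whose integral over $[0,k_F\tau]$ is $O(\ell/k_F+\tau k_F^{-1/10})$. This function of $p$ converges uniformly to $\mathcal LF\in C_b$. Indeed, both integrands vanish unless $|p|\le C+|q|$, and they agree for $|q|\le\Lambda^{1/3}$.

Let $\mu_\tau^{k_F}$ be the distribution of $p$ in $\Psi_{k_F\tau}$. We have shown that, locally uniformly in $\tau$,
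$$\mu_\tau^{k_F}(F)=F(P)+\int_0^\tau\mu_s^{k_F}(\mathcal LF)\,ds+o(1).$$
The total masses tend to $1$, and energy conservation gives $\int\min(p^2,\Lambda^2)\,d\mu_\tau^{k_F}\le C$. By tightness and the Arzelà–Ascoli argument, every sequence $k_F\to\infty$ has a subsequence along which $\mu_\tau^{k_F}$ converges weakly for all $\tau$. The limits $\mu'_\tau$ are probability measures with bounded second moment, and they satisfy the equation without the error term.

Let $\mathcal K$ be the gain part of $\mathcal L^*$. Since $\Gamma(p)\le C|p|$, the equation is an identity between finite measures. It implies
$$\mu'_\tau=e^{-\tau\Gamma}\mu'_0+\int_0^\tau e^{-(\tau-s)\Gamma}\mathcal K\mu'_s\,ds.$$
Iterating shows that $\mu'_\tau$ dominates the law of the jump process started at $P$. Both have mass one, so they are equal. Lemma 2 transfers the convergence from $\Psi_t$ to $e^{-it\mathbb H_P}\Omega$.

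**Stopping.** For the process $p_\tau$ started at $P$,
$$\frac d{d\tau}\mathbb E\,p_\tau^2=-2\pi\,\mathbb E\int\big(\delta_q(p_\tau)_-\big)^2\nu(dq).$$
The inner integral has a positive minimum on $\{\varepsilon\le|p|\le|P|\}$. So $\mathbb P(|p_\tau|\ge\varepsilon)$ is integrable in $\tau$. It is also nonincreasing, and hence tends to zero. ∎

## 8. Proof of Theorem 3

The mechanism is Anderson's orthogonality catastrophe [8], starting on the time scale $1/k_F$ studied in [3]. Let $d=3$ and $\lambda=1$. Fix $P$ and $s>0$.

**Reduction to a static tracer.** Let $V_x=e^{ix\cdot P_f}Ve^{-ix\cdot P_f}$. The kernel $\langle q\rangle^2w1_{\mathcal P}$ has $L^2$ norm $O(k_F)$. Hence $\|\partial_x^\alpha V_x\psi\|\le Ck_F\|(\mathcal N+1)\psi\|$ for $|\alpha|\le2$. These operators change $\mathcal N$ by at most $2$. Grönwall's inequality gives
$$\|(\mathcal N+1)^je^{-it(T+V)}(\mathcal N+1)^{-j}\|\le e^{C_jk_F|t|}.$$
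Differentiate $e^{ix\cdot P_f}e^{-it(T+V)}\Omega=e^{-it(T+V_x)}\Omega$ twice in $x$, using Duhamel's formula. This gives $\|p^2e^{-it(T+V)}\Omega\|\le C_{s,P}$ for $0\le t\le s/k_F$. So at $t=s/k_F$,
$$\mathbb A_P(t)=\langle\Omega,e^{-it(T+V)}\Omega\rangle+O_{s,P}(1/k_F).$$

**The static overlap.** Let $\pi_F$ be the projection onto the Fermi ball, and put $X=\pi_F^\perp e^{-it(-\Delta+v)}\pi_F$. The state $e^{-it(T+V)}\Omega$ is quasi-free, and its one-body density matrix outside the ball is $XX^*$. By Wick's theorem, the probability of finding no particle outside the ball is $\det(1-XX^*)$. Thus
$$|\langle\Omega,e^{-it(T+V)}\Omega\rangle|^2\le e^{-\|X\|_{\rm HS}^2}.$$
We have
$$X=-i\int_0^te^{-i(t-t')\pi_F^\perp(-\Delta+v)\pi_F^\perp}\,\pi_F^\perp v\pi_F\,e^{-it'(-\Delta+v)}\pi_F\,dt'.$$
Dropping $v$ from both exponentials changes this by $O(t^2k_F)=o(1)$ in Hilbert–Schmidt norm. The resulting operator has squared norm
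$$\iint_{\mathcal P}|w(q)|^2\,\frac{4\sin^2(\omega t/2)}{\omega^2}\,dk\,dl.$$
At fixed $q$, the variable $\omega$ has density $\pi\omega/(2|q|)$ on $(0,2k_F|q|-q^2)$. Restricting to $1\le|q|\le2$, the integral is at least $c\log s-C$. Hence
$$\limsup_{k_F\to\infty}|\mathbb A_P(s/k_F)|^2\le\min(1,Cs^{-c}).\tag{24}$$

**Times of order one.** Let $\mathfrak m$ be the spectral measure of $\mathbb H_P$ in $\Omega$. The Abel mean
$$\mathcal M(t_0)=\frac1{t_0}\int_0^\infty e^{-t/t_0}|\mathbb A_P(t)|^2dt=\iint\frac{\mathfrak m(dE)\,\mathfrak m(dE')}{1+t_0^2(E-E')^2}$$
is nonincreasing in $t_0$. By (24) and Fatou's lemma, for every $S>0$,
$$\limsup_{k_F\to\infty}\mathcal M(t_0)\le\limsup_{k_F\to\infty}\mathcal M(S/k_F)\le\int_0^\infty e^{-x}\min\big(1,C(Sx)^{-c}\big)dx.$$
Letting $S\to\infty$ gives $\int_0^{t_0}|\mathbb A_P(t)|^2dt\to0$. The theorem follows from (1) and dominated convergence in $P$. ∎
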